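# Resolution except for reductive cones, and orbifold modifications of complex spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a compact complex space and $U\subset X$ a dense Zariski open set. Suppose that each germ of $U$ is the product of a smooth germ and a cone with reductive automorphism group and no vector fields of negative weight. We show that blow-ups and root constructions outside $U$ turn $X$ into an orbispace whose singularities all already occur in $U$. In particular, every compact complex space has a projective orbifold modification that is an isomorphism over its entire orbifold locus. This solves a problem left open by Kollár and Ou. We also prove that an isolated hypersurface singularity can always be preserved in this way if and only if it is quasi-homogeneous.

## 1. Introduction

Resolution removes all singularities, but one often needs to keep the mild ones and remove only the rest. For example, Ou's approach to orbifold Bogomolov–Gieseker inequalities on Kähler spaces needs a modification that leaves quotient singularities untouched. This paper asks which singularities can be kept.

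### Previous results

*Quotient singularities.* Xu proved that a **projective** variety has a modification with quotient singularities that is an isomorphism over its orbifold locus [LT, §3]. For compact analytic varieties with quotient singularities in codimension two, Ou constructed one that is an isomorphism outside codimension three [Ou]. Kollár and Ou [KO] preserved the part of the orbifold locus that is locally the product of a smooth germ and an *isolated* quotient singularity. They state that the analytic problem without this restriction remains open.

*Other classes.* Kollár [Ko] and Bierstone–Milman [BM] raised the corresponding problem for normal crossings. It was solved in 2026, using Deligne–Mumford stacks, by Belotto da Silva–Bierstone [BB], Włodarczyk [W3] and Abramovich–Temkin [AT]. Locally toric singularities were treated, without stacks, in [W2].

The argument of [AT] applies to any open class that is closed in the level sets of a suitable resolution invariant. For the usual invariant this condition already fails for $D_4$: the hypersurface $x^2+y^2z+sz^3=0$ has invariant $(2,3,3)$ along the whole $s$-axis.

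### New results

Complex spaces are reduced. An *orbispace* is a reduced separated complex analytic Deligne–Mumford stack. Its germs, sheaves and vector fields are those of its étale charts. The *$q$-th root construction* along a Cartier divisor $\{s=0\}$ replaces a chart by $[\{u^q=s\}/\mu_q]$. It is an isomorphism off the divisor and does not change the coarse space.

To include pairs, we allow a *marking*: a finite, possibly empty, list of closed reduced subspaces $A_j$. Isomorphisms and vector fields are required to preserve each $A_j$.

**Definition 1.1.** Let $R=\bigoplus_{k\ge0}R_k$ be a reduced finitely generated graded algebra with $R_0=\mathbb C$, and let $C=\operatorname{Spec}R$ be marked by subcones. We call $C$ a *reductive cone* if

* $R$ has no nonzero marked derivation of negative degree, and
* the group $H$ of marked graded automorphisms of $R$ is reductive.

A marked germ is *r-conical* if it is isomorphic to $(C\times\mathbb C^m,0)$ for a reductive cone $C$ and some $m\ge 0$.

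**Theorem A.** *Let $X$ be a compact marked complex space, and let $U\subset X$ be a dense Zariski open set whose germs are all r-conical. There is a finite composition $\mathcal Y\to X$ of blow-ups and root constructions, with centres over $X\setminus U$, that has the following properties. Here $\mathcal Y$ is marked by the closures of the $A_j\cap U$.*

1. *For every $y\in\mathcal Y$ there are a point $x\in U$, a reductive cone $C$ and marked isomorphisms*
$$(\mathcal Y,y)\cong(C\times\mathbb C^m,0)\cong(X,x).$$
*The first takes $\mathcal Y\setminus U$ to $C\times\{z_1\cdots z_a=0\}$ for some $0\le a\le m$.*
2. *The stabilizers of $\mathcal Y$ are abelian. Its coarse space $Y$ is projective over $X$, with a relatively ample anti-effective divisor supported in $Y\setminus U$.*
3. *Every marked isomorphism between open subsets of $X$ that respects $U$ lifts to $\mathcal Y$.*

Thus no new singularities appear on $\mathcal Y$, and only finite abelian quotients of the old ones appear on $Y$. In particular, a quasi-projective variety with r-conical germs has an orbispace compactification with the same singularities and a transversal normal crossing boundary.

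Let $\Delta$ be a divisor on a normal space $X$, with coefficients in $\{1-1/e: e\ge2\}\cup\{1\}$. We say that $(X,\Delta)$ is an *orbifold* at $x$ if there is a finite Galois cover $\kappa:(\mathbb C^n,0)\to(X,x)$ such that:

* $\kappa^{-1}\lfloor\Delta\rfloor$ has normal crossings;
* over each prime divisor of coefficient $1-1/e$, where $e\ge1$, the ramification index is $e$.

For $\Delta=0$ this means that $x$ is a quotient singularity.

**Proposition 1.2.** *The following germs, and their products with smooth germs, are r-conical:*

* (a) *orbifold germs $(X,\Delta)$, marked by the unions of the components of $\Delta$ with a given coefficient;*
* (b) *hyperplane arrangements, embedded or not;*
* (c) *quasi-homogeneous isolated hypersurface singularities, including ADE singularities of every dimension;*
* (d) *normal toric singularities;*
* (e) *germs of generic determinantal varieties (general, symmetric or skew);*
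* (f) *K-semistable Fano cones $(C,\xi)$ such that $\operatorname{Aut}^T(C)$ is reductive, where $T$ is the torus generated by $\xi$.*

The reductivity in (f) is the conclusion of Matsushima's theorem for K-polystable cones; see [DS, Od]. Following [XZ2], the preprint [HK] states that every symplectic singularity is such a cone. With these inputs, Theorem A applies to all symplectic singularities. Nothing else here depends on them.

Case (a) solves the problem of Kollár and Ou, and does so also for pairs.

**Theorem B.** *Let $X$ be a compact complex space. Its locus $U$ of quotient singularities is Zariski open. There is a projective bimeromorphic morphism $Y\to X$, which is an isomorphism over all of $U$, such that $Y$ has only quotient singularities. Every isomorphism between open subsets of $X$ lifts to $Y$.*

*More generally, let $X$ be normal and let $U$ be the orbifold locus of a pair $(X,\Delta)$. Then the same holds with isomorphisms of pairs, and $\bigl(Y,\ \overline{\Delta|_U}+(Y\setminus U)\bigr)$ is an orbifold at every point.*

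For isolated hypersurface singularities, the hypothesis of Theorem A is also necessary.

**Theorem C.** *Let $(X_0,0)$ be an isolated hypersurface singularity of positive dimension. Let $\mathcal C$ consist of the smooth germs and the germs $(X_0\times\mathbb C^m,0)$, $m\geq 0$. The following are equivalent.*

1. *$X_0$ is quasi-homogeneous.*
2. *For every compact $X$ and every dense Zariski open $U\subset X$ with germs in $\mathcal C$, there are an orbispace $\mathcal Y$ with germs in $\mathcal C$ and a proper bimeromorphic morphism $\mathcal Y\to X$ that is an isomorphism over $U$.*

The functoriality in Theorems A and B is that of [KO]. We do not claim functoriality for smooth morphisms between different spaces.

### Method

We treat the strata of $U$ in order of increasing dimension. Along a stratum, the weighted normal cone defines a principal $H$-bundle. We extend this bundle across the boundary after blow-ups and roots. One further blow-up then makes $X$ locally trivial along the closure of the stratum. We prove this by constructing vector fields that move boundary points into the interior.

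Two ideas are borrowed. The use of Kirwan's desingularization comes from Xu's proof. We apply it to a compactification of a general linear group, so $X$ need not be projective. The rescaling of transversal directions by high powers of a boundary equation comes from [Ou, KO] and also appears in [BB].

We use two standard facts throughout.

**(R)** [W1] A space with compact singular locus has a resolution, and a generically nonzero coherent ideal with compact zero set on a manifold has a principalization. Both are finite sequences of blow-ups with smooth centres, lying over the singular locus or the zero set respectively. The zero set becomes a union of smooth, possibly disconnected divisors $D^j$ crossing normally. The centres and the $D^j$ are invariant under all local isomorphisms preserving the data. Hence both constructions apply to orbispaces.

**(N)** (Rückert's Nullstellensatz.) A section of a coherent sheaf that vanishes off $\{t=0\}$ is locally killed by a power of $t$.

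## 2. Local structure

### 2.1. Strata

Let $\mathcal T$ be the coherent sheaf of marked vector fields on $X$. Let $\mathcal T(x)\subset T_xX$ be the space of their values at $x$, and put $\rho(x)=\dim\mathcal T(x)$. The sets $X_k=\{\rho\le k\}$ are analytic. Flows of sections of $\mathcal T$ preserve the marked space, so $(X,x)\cong(X'\times\mathbb C^{\rho(x)},0)$ for some marked germ $X'$ [Ro].

On a reductive cone $C$, every vector field vanishes at the vertex, and the Euler field vanishes nowhere else. So on $C\times\mathbb C^m$,
$$\rho=m\ \text{ on }0\times\mathbb C^m,\qquad \rho>m\ \text{ elsewhere.}\tag{2.1}$$

The inverse function theorem, applied in an ambient space, gives the following freedom in the choice of coordinates.

**(P)** If $r:(C\times\mathbb C^m,0)\to(\mathbb C^m,0)$ restricts to an isomorphism on $0\times\mathbb C^m$, then $(\mathrm{pr}_C,r)$ is a marked automorphism of $(C\times\mathbb C^m,0)$.

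**Lemma 2.1.** *Let $W$ be an open subset of a marked space $X$. Suppose that membership in $W$ depends only on the isomorphism class of the marked germ, and that $\dim_xX_{\rho(x)}=\rho(x)$ for all $x\in W$. Then $X\setminus W$ is analytic.*

*Proof.* Let $\Sigma$ be the union, over all $k$, of the irreducible components of $X_k$ of dimension greater than $k$. If such a component met $W$, a general point of it in $W$ would violate the hypothesis. So $\Sigma\cap W=\emptyset$.

Let $x\in S_k:=X_k\setminus(X_{k-1}\cup\Sigma)$, and write $(X,x)\cong(X'\times\mathbb C^k,0)$. Near $x$, the set $X_k$ is invariant under translations and has dimension at most $k$. It therefore equals $0\times\mathbb C^k$. Thus $S_k$ is a manifold along which the germ of $X$ is locally constant. The closures of its connected components are irreducible components of $X_k$.

The set $X\setminus W$ is the union of $\Sigma$ and some connected components of the $S_k$. Being closed, it is also the locally finite union of their closures. ∎

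### 2.2. An invariant grading

Let $C$ be a reductive cone. Write $\mathfrak m=R_{\ge1}$, and let $\widehat R$ be the completion of $R$ at $\mathfrak m$.

**Lemma 2.2.** *The grading can be changed so that $C$ is still a reductive cone and every marked automorphism of $\widehat R$ preserves all the ideals $R_{\ge k}\widehat R$.*

*Proof.* The marked derivations of $\widehat R$ form a Lie algebra $\mathfrak d=\mathfrak h\oplus\mathfrak n$. Here $\mathfrak h=\operatorname{Lie}H$ is the part of degree zero, and $\mathfrak n$ is the product of the parts of positive degree. By triangularity, the eigenvalues of $\delta\in\mathfrak d$ on a finite-dimensional graded $\mathfrak d$-subquotient of $\widehat R$ or of $\mathfrak d$ depend only on $\delta$ modulo $\mathfrak n$.

An $H$-stable graded complement of $\mathfrak m^2$ in $\mathfrak m$ generates $R$. So $\mathfrak m/\mathfrak m^2$ is a faithful semisimple $\mathfrak h$-module. By Engel's theorem, $\mathfrak n$ is therefore the largest ideal of $\mathfrak d$ whose elements act nilpotently on $\mathfrak m/\mathfrak m^2$. Hence the marked automorphisms of $\widehat R$ preserve $\mathfrak n$, and they act on $\mathfrak h=\mathfrak d/\mathfrak n$ and on its centre $\mathfrak z$.

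Let $\epsilon\in\mathfrak z$ be the Euler derivation. Each element $\epsilon_1$ of its orbit has the same eigenvalues on $\mathfrak m/\mathfrak m^2$ as $\epsilon$. Since $\mathfrak z$ acts faithfully and diagonally, the orbit is finite. Likewise, $\operatorname{ad}\epsilon_1$ and $\operatorname{ad}\epsilon$ have the same eigenvalues on the image of $\mathfrak n$ in $\operatorname{End}(R/\mathfrak m^K)$, for every $K$. These eigenvalues are positive.

Let $\epsilon'\in\mathfrak z$ be the sum of the orbit. Its summands commute, so $\epsilon'$ has positive integer eigenvalues on $\mathfrak m/\mathfrak m^2$ and on $\mathfrak n$, and it centralizes $\mathfrak h$. Grade $R$ by $\epsilon'$. The new grading has the same $\mathfrak h$ and $\mathfrak n$, so $C$ is still a reductive cone.

For every $\delta\in\epsilon'+\mathfrak n$, the image of $R_{\ge k}$ in $R/\mathfrak m^K$ is the sum of the generalized eigenspaces of $\delta$ with eigenvalue at least $k$. Automorphisms preserve the set $\epsilon'+\mathfrak n$, and hence preserve this filtration. ∎

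For each isomorphism class of r-conical germs, fix one model $C\times\mathbb C^m$, graded as in Lemma 2.2. A *product structure* at a point is a marked isomorphism of the germ with this model. Choose $d\ge1$ such that
$$V=R_1\oplus\dots\oplus R_d$$
generates $R$. Then $H$ is a closed subgroup of $G=\mathrm{GL}(V)$.

### 2.3. The filtration and the frame bundle of a stratum

Let $\varphi$ be a local isomorphism of $C\times\mathbb C^m$ defined near a point of $0\times\mathbb C^m$. By (2.1) it preserves $0\times\mathbb C^m$. So each map $\varphi_z=\mathrm{pr}_C\circ\varphi(\cdot,z)$ is bijective on $T_0C$, and is therefore a marked automorphism of $(C,0)$. By Lemma 2.2, $\varphi$ preserves the ideals $R_{\ge k}\mathcal O$. It acts on the associated graded algebra through the holomorphic map $z\mapsto\operatorname{gr}\varphi_z\in H$.

Let $Z^\circ\subset X$ be a locally closed submanifold that corresponds to $0\times\mathbb C^m$ under a product structure at each of its points. By the preceding paragraph, the following objects are intrinsic:

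* the ideals $I_k=R_{\ge k}\mathcal O_X$ along $Z^\circ$;
* the vector bundle $\mathcal V=\bigoplus_{k=1}^d I_k/I_{k+1}$ on $Z^\circ$;
* the principal $H$-bundle $P\subset\operatorname{Isom}(V,\mathcal V)$ of frames induced by product structures.

Every marked vector field preserves the $I_k$, because its flow does. Since $V$ generates $R$, we also have
$$I_{d+1}=\sum_{k=1}^dI_kI_{d+1-k}\quad\text{along }Z^\circ.\tag{2.2}$$

## 3. Extension across the boundary of a stratum

In this section $Z\subset X$ is a closed submanifold and $D\subset Z$ is a hypersurface with local equation $t$. We assume that $Z^\circ=Z\setminus D$ is as in §2.3. Nothing is assumed about $X$ along $D$.

Extend $I_k$ to $X$ by declaring that a function lies in $I_k$ if its germs at all points of $Z^\circ$ do. Then $I_1=I_Z$ and $I_kI_l\subset I_{k+l}$, and marked vector fields preserve $I_k$. The $\mathcal O_Z$-modules $\mathcal V_k=I_k/I_{k+1}$ have no nonzero sections supported in $D$. Put $\mathcal V=\bigoplus_{k=1}^d\mathcal V_k$.

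Let $W$ be an algebraic variety. Call a subset of $Z\times W$ *constructible* if, locally on $Z$, it is the preimage of an algebraic constructible subset of $\mathbb C^n\times W$ under $f\times\mathrm{id}$, for some holomorphic $f:Z\to\mathbb C^n$. This class is stable under Boolean operations and holomorphic base change. By Chevalley's theorem it is stable under projections $Z\times W\times W'\to Z\times W$. Constructible sets have analytic closures. Hence a holomorphic map from $Z^\circ$ to a projective variety is meromorphic on $Z$ if its graph is constructible.

When we apply this notion to linear maps into the fibres of a coherent sheaf, we represent the maps by matrices with respect to local generators.

**Lemma 3.1.** *The ideals $I_1,\dots,I_{d+1}$ are coherent, and $P$ is constructible.*

*Proof.* Let $G_L$ be the algebraic group of marked automorphisms of $R/\mathfrak m^L$. For fixed $K$, the images of the maps $G_L\to G_K$ form a decreasing sequence of closed subgroups, so they stabilize. The stable images surject onto one another as $K$ varies, so their elements lift to $\widehat R$.

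We can therefore choose $L\ge d+1$ such that every element of $G_L$ agrees modulo $\mathfrak m^{d+1}$ with a marked automorphism of $\widehat R$. By Lemma 2.2, $G_L$ preserves $R_{\ge k}/\mathfrak m^L$ for $k\le d+1$, and it acts on the associated graded space $V$ through $H$.

Work near a point of $D$. Lifting coordinates of $Z$ to $X$ gives a retraction $r:X\to Z$. This makes $\mathcal B=\mathcal O_X/I_Z^L$ a coherent $\mathcal O_Z$-algebra, marked by the images of the ideals of the $A_j$. By (P), the marked algebra $\mathcal B$ is locally isomorphic over $Z^\circ$ to $\mathcal O_Z\otimes R/\mathfrak m^L$.

The marked algebra $\mathcal B$ is described by finitely many holomorphic functions: a presentation matrix, structure constants, the unit, and generators of the marking. So the set
$$\{(z,\psi): z\in Z^\circ,\ \psi:R/\mathfrak m^L\to\mathcal B(z)\text{ is a marked isomorphism}\}$$
is constructible. By the choice of $L$, for $k\le d+1$ and any such $\psi$, the subspace $\psi(R_{\ge k})$ is the fibre of $I_k/I_Z^L$ at $z$.

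Choose a surjection $\mathcal O_Z^n\to\mathcal B$. Over $Z^\circ$, the preimage of $I_k/I_Z^L$ is a subbundle of $\mathcal O_Z^n$ whose classifying map to a Grassmannian has constructible graph. That map is meromorphic, so the subbundle extends to a coherent subsheaf. Lifting its generators to $\mathcal O_X$ and adding $I_Z^L$ gives a coherent ideal $I_k'$ that equals $I_k$ off $D$. Now $I_k/I_k'$ is the sheaf of sections of $\mathcal O_X/I_k'$ supported in $D$, which is coherent. Hence $I_k$ is coherent.

Finally, $P_z$ is the set of maps $\operatorname{gr}\psi:V\to\mathcal V(z)$. After adding generators of the $I_k$ to the finite data above, we see that $P$ is constructible. ∎

**Proposition 3.2.** *Suppose that $D$ is compact. There are an integer $q\ge1$ and a finite sequence of blow-ups of $Z$, with smooth centres over $D$, such that:*

* *$D$ becomes a union of smooth divisors $D^j$ crossing normally;*
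* *on the $q$-th root of $Z$ along all the $D^j$, the pull-back of $\mathcal V[1/t]$ contains a subsheaf $\Lambda=\bigoplus_k\Lambda_k$ that is locally of the form $\sigma(V\otimes\mathcal O_Z)$, where*
$$\sigma:V\otimes\mathcal O_Z[1/t]\xrightarrow{\ \sim\ }\mathcal V[1/t],\qquad \sigma(z)\in P_z\ \text{ for }z\in Z^\circ.$$

*The construction is invariant under local isomorphisms, so it applies to orbispaces.*

*Proof.* We may assume $V\ne0$.

*A universal compactification.* Taking graphs embeds $G$ in the Grassmannian $\mathrm{Gr}(\dim V,V\oplus V)$, equivariantly for the left action of $G$ and the right action of $H$. The image is $\{p_0p_\infty\ne0\}$, where $p_0$ and $p_\infty$ are the two extreme Plücker coordinates. Linearize $\mathcal O(2)$ so that $p_0p_\infty$ is invariant. Since $H$ acts freely on $G$ with closed orbits, every point of $G$ is $H$-stable.

We apply Kirwan's theorem ([Ki]; see [ER] for a form that covers disconnected groups). Starting from the semistable locus, one repeatedly blows up the locus of stabilizers of maximal positive dimension and removes the strict transform of its saturation. After finitely many steps one obtains a smooth $H$-variety $Q$. It contains the original stable locus, has finite stabilizers, and has a projective good geometric quotient $M=Q/H$. The action of $H$ on $Q$ is proper.

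The procedure is canonical, so $G$ acts on $Q\supset G$ and on $M\supset G/H$. As $M$ is normal and $G$ is connected, $M$ embeds equivariantly in the projective space of a representation of $G$ [MFK, Ch. 1]. Let $q$ be a common multiple of the orders of the $H$-stabilizers on $Q$.

*The blow-ups.* Principalize the first nonzero Fitting ideal of $\mathcal V$. The pull-back of $\mathcal V$ then becomes locally free modulo torsion. For a local frame $\tau$ of this bundle, write $P_z=\tau(z)s(z)$ with $s(z)\in G/H$. By Lemma 3.1, $s$ is a meromorphic map to $M$.

Changing $\tau$ multiplies $s$ by a holomorphic $G$-valued function. So the ideal generated by coprime homogeneous coordinates of $s$ does not depend on $\tau$. Its zero set lies in $D$. Principalize its product with $I_D$. Now $s$ is holomorphic and $D=\bigcup D^j$. Take the $q$-th roots.

*Local lifts.* By Luna's slice theorem [Lu], $M$ is locally $S/\Gamma$, where $S\subset Q$ is a slice and $\Gamma$ is a stabilizer. The group $\Gamma$ acts freely on $S\cap G$. Pulling back by $s$ gives a $\Gamma$-covering of the complement of $D$ in a polydisc, and taking $q$-th roots has killed its monodromy. So $s$ lifts to $S$ off $D$. Since $S\to S/\Gamma$ is finite, Riemann's extension theorem gives a holomorphic lift $\tilde s$ to $Q$ on the whole polydisc.

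Put $\sigma=\tau\tilde s$ on $Z^\circ$. The matrix entries of $g$ and $g^{-1}$ are rational functions on $Q$ that are regular on $G$. Hence $\sigma$ and $\sigma^{-1}$ are meromorphic, with poles only along $D$.

Two lifts of $s$ differ by a holomorphic map $h:Z^\circ\to H$. Since the action is proper, $h$ has relatively compact image near each point of $D$, so it extends to a holomorphic map to $H$. Replacing $\tau$ by $\tau\gamma$ and $\tilde s$ by $\gamma^{-1}\tilde s$ leaves $\sigma$ unchanged. Therefore $\Lambda=\sigma(V\otimes\mathcal O_Z)$ is independent of all local choices. ∎

## 4. Proof of Theorem A

Put $U_m=\{x\in U:\rho(x)=m\}$. By (2.1), $U_m$ is an $m$-dimensional manifold along which the germ of $X$ is locally constant. It is Zariski open in a compact analytic set, so it has finitely many components. Thus only finitely many models occur in $U$, and we use one $d$ for all of them.

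A *stage* consists of two pieces of data. The first is an orbispace $\mathcal X$, obtained from $X$ by blow-ups and root constructions over $X\setminus U$ and marked by the closures of the $A_j\cap U$. The second is a finite list of closed reduced subspaces $E_i$ whose union is $\mathcal X\setminus U$. The initial stage is $X$ with the one-term list $X\setminus U$.

Call $y\in\mathcal X$ *good* if it has a product structure in which the $E_i$ through $y$ are pairwise distinct hyperplanes $C\times\{z_l=0\}$. By (P), this is equivalent to the following condition.

**(G)** The germ at $y$ is r-conical, and the $E_i$ through $y$ are Cartier divisors whose equations have independent differentials on $\mathcal T(y)$.

Near a good point, translations in $\mathbb C^m$ move every point into $U$. So good points satisfy assertion (1), and by (G) they form an open set.

This set is Zariski open, by Lemma 2.1 with the $E_i$ added to the marking. Indeed, suppose that the boundary at a good point is $\{z_1\cdots z_a=0\}$. The function $\rho$ of the enlarged marking equals $m-a$ on $0\times0\times\mathbb C^{m-a}$ and is larger elsewhere.

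We prove by induction on $m$ that there is a stage satisfying

**(S$_m$)** every point of the closure of $U_0\cup\dots\cup U_{m-1}$ is good.

The condition (S$_0$) is empty, and (S$_{\dim X+1}$) gives assertion (1). Assume (S$_m$).

### Step 1. Square roots of the old boundary

The square roots taken here serve only to control the old boundary in Step 2.

Blow up the ideals of the $E_i$, so that they become Cartier divisors $\{s_i=0\}$. Take the square root along each of them, and replace $E_i$ by its reduced preimage. Over a good point the blow-ups are trivial, and the roots replace some coordinates $z_l$ by their square roots. So (S$_m$) still holds. The charts $\{u_i^2=s_i\}$ now carry commuting involutions $\gamma_i:u_i\mapsto-u_i$.

Let $B$ be the set of points of $\overline{U_m}$ that are not good. It is compact and analytic. It is disjoint from $U$ and from $S=\overline{U_0\cup\dots\cup U_{m-1}}$. All further centres will lie over $B$, so we may work in $\mathcal X\setminus S$.

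Put $Z=\overline{U_m}\setminus S$ and $Z^\circ=Z\setminus B$. Let $y\in Z^\circ$ have model $C\times\mathbb C^{m'}$. Then $m'\le m$ by semicontinuity of $\rho$. Also $m'\ge m$, because $y\in\overline{U_{m'}}$ and $y\notin S$. Hence $Z^\circ$ is locally $0\times\mathbb C^m$, as in §2.3.

After each modification we keep the notation $\mathcal X$. We write $B$ for the preimage of $B$, $Z$ for the closure of $Z^\circ$, and $E_i$ for the closure of $E_i\setminus B$.

### Step 2. Preparing the stratum

Resolve $Z$, principalize the ideal of $B\cap Z$, and then perform the blow-ups of Proposition 3.2. Each time, blow up the same centre in $\mathcal X$. Components of $Z$ with different models are disjoint once $Z$ is smooth, and we treat them simultaneously. Now $Z$ is smooth, and $D=B\cap Z=\bigcup D^j$.

Let $D_i$ be the closure of $E_i\cap Z^\circ$. We claim that near any $p\in Z$, the $D_i$ and $D^j$ through $p$ are distinct coordinate hyperplanes.

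The $\gamma_i$ act on the modified charts and preserve each $D^j$. If $p\in D_i$, then $\gamma_i$ fixes $D_i$ pointwise. It acts nontrivially on $(Z,p)$, because it negates the nonzero function $u_i$. So $D_i$ is its fixed hypersurface near $p$.

These $\gamma_i$ generate an abelian group fixing $p$. Choose equations of the $D^j$ that are eigenfunctions, and complete them to a coordinate system of eigenfunctions. Each $D_i$ is then a coordinate hyperplane. The $D_i$ differ from the $D^j$ because they meet $Z^\circ$. They differ from one another because the points of $Z^\circ$ are good. This proves the claim.

### Step 3. Roots

Blow up each $D^j$ in $\mathcal X$. This does not change $Z$, and it produces Cartier divisors $F_j$, supported in $B$, with $F_j|_Z=D^j$. Take the $q$-th root along each $F_j$, and keep the names $F_j$ and $D^j$ for the root divisors. The claim of Step 2 still holds. Let $t$ be a local equation of $F=\sum F_j$.

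Let $I_k$ and $\mathcal V_k$ now denote the sheaves of §3 on the current $\mathcal X$. They are coherent, for $k\le d+1$ and $k\le d$ respectively, by Lemma 3.1. The pull-back of the earlier $\mathcal V$ maps to the current one. This map is an isomorphism on $Z^\circ$, and hence after inverting $t$. So Proposition 3.2 gives lattices $\Lambda_k\subset\mathcal V_k[1/t]$.

### Step 4. The rescaling blow-up

By compactness, there is $c\ge0$ with $t^c\Lambda_k\subset\mathcal V_k$ and $t^c\mathcal V_k\subset\Lambda_k$ for $1\le k\le d$. Let $J_k\subset I_k$ be the preimage of $t^c\Lambda_k$. It is a coherent ideal containing $I_{k+1}$ and $t^{2c}I_k$.

For a large integer $N$, blow up the globally defined ideal
$$(t^{dN+c})+\sum_{k=1}^d t^{(d-k)N}J_k .$$
Its zero set is $D$, and its restriction to $Z$ is $(t^{dN+c})$. So the strict transform $Z'$ is isomorphic to $Z$ and lies in the chart
$$\mathcal X'=\operatorname{Specan}\mathcal S,\qquad \mathcal S=\mathcal O_{\mathcal X}\bigl[\,t^{-kN-c}J_k:1\le k\le d\,\bigr]\subset\mathcal O_{\mathcal X}[1/t].$$

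We work on a neighbourhood of a point $p\in D$, chosen independently of $N$. Since $D$ is compact, one $N$ will work for all $p$.

Write $[k]$ for a section of $t^{-b}I_k$. **The exponent $b$ may change from line to line, but it never depends on $N$.**

For $1\le k\le d$ we have $t^{-kN+c}I_k\subset\mathcal S$. By (2.2) and (N), $t^bI_{d+1}\subset\sum_{k=1}^d I_kI_{d+1-k}$ for some $b$. Hence $t^{-(d+1)N+b+2c}I_{d+1}\subset\mathcal S$. It follows that for large $N$,
$$t^{-kN}\,[k+1]\in\mathcal S\qquad(0\le k\le d).\tag{4.1}$$

### Step 5. Vector fields transverse to the new boundary

Choose functions $z_1,\dots,z_m$ on $\mathcal X$ near $p$ that restrict to coordinates on $Z$, as follows. The first $a$ of them are equations of the $F_j$ through $p$, and $t=z_1\cdots z_a$. Each $D_i$ through $p$ is $\{z_l=0\}\cap Z$ for some $l>a$.

Let $(x_\alpha)$ be a homogeneous basis of $V$, with degrees $w_\alpha$. Let $\sigma$ be a frame as in Proposition 3.2, and lift $\sigma(x_\alpha)$ to $f_\alpha\in t^{-c}I_{w_\alpha}$. Then $\mathcal S$ is generated over $\mathcal O_{\mathcal X}$ by the elements
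$$t^{-w_\alpha N}f_\alpha\qquad\text{and}\qquad t^{-kN-c}g\quad(g\in I_{k+1},\ 1\le k\le d).$$

Let $\mathcal T_E$ be the coherent sheaf of marked vector fields tangent to all the $E_i$.

**Claim.** *There are sections $\theta_1,\dots,\theta_a,\eta$ of $\mathcal T_E[1/t]$ near $p$, independent of $N$, such that*
$$\begin{aligned}
\theta_iz_l&=\delta_{il}+[1], &\qquad \theta_if_\alpha&=[w_\alpha+1],\\
\eta z_l&=[1], & \eta f_\alpha&=w_\alpha f_\alpha+[w_\alpha+1].
\end{aligned}$$

These conditions prescribe values of the $\mathcal O_{\mathcal X}$-linear map
$$\mathcal T_E[1/t]\to\mathcal O_Z[1/t]^m\oplus\bigoplus_\alpha\mathcal V_{w_\alpha}[1/t],\qquad \delta\mapsto\bigl((\delta z_l|_Z)_l,\ (\delta f_\alpha \bmod I_{w_\alpha+1})_\alpha\bigr).$$
Clear denominators and apply (N) to the cokernel. This reduces the claim to finding such fields near each point of $Z^\circ$.

Such a point is good, so near it $\mathcal X\cong C\times Z$ with $E_i=C\times D_i$. After composing with a holomorphic family of elements of $H$, we may assume that this product induces the frame $\sigma$. Then $f_\alpha\equiv x_\alpha$ modulo $I_{w_\alpha+1}$. The fields $\partial/\partial z_i$ ($i\le a$) on the factor $Z$, and the Euler field on the factor $C$, have the required properties. This proves the claim.

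Now put
$$\xi_i=\theta_i+\frac{N}{z_i}\,\eta\qquad(1\le i\le a).$$
Then $\xi_i[k]=[k]$, and
$$\xi_iz_l=\delta_{il}+[1],\qquad \frac{\xi_it}{t}=\frac1{z_i}+[1],\qquad \xi_if_\alpha=\frac{Nw_\alpha}{z_i}f_\alpha+[w_\alpha+1].$$

We check that $\xi_i(\mathcal S)\subset\mathcal S$, using (4.1) in each case.

* A function $h\in\mathcal O_{\mathcal X}$ can be written as $h_0(z_1,\dots,z_m)+h_1$ with $h_1\in I_1$. So $\xi_ih=\partial h_0/\partial z_i+[1]\in\mathcal S$.
* For $g\in I_{k+1}$ we have $\xi_i(t^{-kN-c}g)=t^{-kN}[k+1]\in\mathcal S$.
* For the remaining generators the leading terms cancel:
$$\xi_i(t^{-w_\alpha N}f_\alpha)=t^{-w_\alpha N}\Bigl(\xi_if_\alpha-Nw_\alpha f_\alpha\frac{\xi_it}{t}\Bigr)=t^{-w_\alpha N}[w_\alpha+1]\in\mathcal S.$$

So the $\xi_i$ are holomorphic vector fields on $\mathcal X'$. They are tangent to the marking, to the $E_i$ and to $Z'$, because this holds off $\{t=0\}$ and none of these subspaces has a component in $\{t=0\}$. On $Z'$ we have $\xi_i=\partial/\partial z_i$.

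### Step 6. Conclusion

Let $p'\in Z'$ lie over a point of $D$ near $p$. The flows of $\xi_1,\dots,\xi_a$ carry $p'$ to a point of $Z^\circ$, which is good. These flows preserve the marking and the $E_i$. So the germ at $p'$ is r-conical, and the $E_i$ through $p'$ have equations with independent differentials on $\mathcal T(p')$.

These differentials vanish on the vectors $\xi_i(p')$, while $dz_l(\xi_i(p'))=\delta_{il}$. Hence (G) still holds at $p'$ after the $F_j$ are added to the list.

Next we show that $B\subset F$ near $p'$. Before the last blow-up, $B\cap Z=\{t=0\}\cap Z$. By (N), some function $t^b+h$ with $h\in I_1$ vanishes on $B$, and $b$ does not depend on $N$. Since $h\in t^{N-c}\mathcal S$, for $N>b+c$ this function is $t^b$ times a unit near $p'$.

On the whole blow-up, take as the new list the $E_i$, the reduced preimages of the $F_j$, and the closure of $B\setminus F$. The last member misses $Z'$. Every point of $Z'$ is now good, and nothing has changed near $S$. This proves (S$_{m+1}$), and hence assertion (1).

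For (2), blow-ups are representable, and each root construction contributes a subgroup of some $\mu_q$. So the stabilizers embed in products of cyclic groups. For each blow-up, a multiple of the exceptional divisor descends to a Cartier divisor on the coarse space. Its negative is relatively ample, as one checks after pulling back to the finite charts. Root constructions do not change the coarse space. By compactness, a suitable positive combination of these negatives is ample over $X$.

For (3), the only choices made were the models, the varieties $Q$ with the projective embeddings of their quotients, and the integers $d,q,c,N$. Once these are fixed, every centre and every boundary list is invariant under local isomorphisms. ∎

## 5. Examples and orbifold modifications

### Proof of Proposition 1.2

**(a)** Let $\Gamma$ be the Galois group of $\kappa$. By averaging, choose coordinates $(u,v,z)$ on $\mathbb C^n$ such that:

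* the $u_j$ define the branches of $\kappa^{-1}\lfloor\Delta\rfloor$ and are permuted by $\Gamma$ up to scalars;
* the $v_j$ span a representation of $\Gamma$ without invariants;
* the $z_j$ are invariant.

Let $R=\mathbb C[u,v]^\Gamma$, with $\deg u_j=2$ and $\deg v_j=1$.

A marked derivation of $R$ is tangent to the branch divisor. So it lifts to the cover in codimension one, and hence everywhere. Conversely, invariant fields tangent to $\{\prod u_j=0\}$ descend to marked derivations. The marked derivations are therefore the invariants in the module generated by the $u_j\partial_{u_j}$ and the $\partial_{v_j}$.

No invariant has negative degree. Those of degree zero form the Lie algebra of the $\Gamma$-fixed subgroup of $(\mathbb C^*)^r\times\mathrm{GL}_s$, where $r$ and $s$ are the numbers of $u$'s and $v$'s. This subgroup is reductive, hence so is $H$.

**(b)** Split off the intersection of all the hyperplanes, and use the standard grading. No nonzero constant field is tangent to every hyperplane. The defining linear forms span the dual space and are eigenvectors of $H^\circ$. So $H^\circ$ is a torus.

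**(c)** By [Sa] we may write the equation as $f=x_1^2+\dots+x_r^2+h(y)$, of weight $1$, with all weights of $y$ less than $1/2$. The partial derivatives $f_i$ form a regular sequence. So the derivations are generated by the Euler field and the fields $f_i\partial_j-f_j\partial_i$. The latter have weight $1-w_i-w_j\ge0$, with equality only when both variables are among the $x$'s. Thus $H^\circ$ is the image of $\mathbb C^*\times\mathrm{SO}_r$.

**(d)** After splitting off smooth factors, $C$ is an affine toric variety with a fixed point and no toric factor $\mathbb C$. Let $v_i$ be the primitive ray generators, and grade $R$ by $\sum v_i$.

By Demazure's description [De], a derivation that is homogeneous for the torus is of one of two kinds. It is a regular monomial times a torus field, or it is a multiple of
$$\delta_e:\chi^u\mapsto\langle u,v_i\rangle\chi^{u+e},$$
where $e$ is a *root*: $\langle e,v_i\rangle=-1$ and $\langle e,v_j\rangle\ge0$ for $j\ne i$.

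A root of negative degree vanishes on every $v_j$ with $j\ne i$, so it would split off a factor $\mathbb C$. A root of degree zero takes the value $1$ on exactly one $v_j$ and $0$ on the remaining ones. Then $-e$ is also a root, and $[\delta_e,\delta_{-e}]$ is the nonzero torus field $v_j-v_i$. The Lie algebra of the unipotent radical of $H$ is an ideal spanned by some of the $\delta_e$, and it contains no nonzero torus field. So it is zero.

**(e)** Every singular germ is the product of a smooth germ and the vertex of a determinantal cone $0\ne C\subsetneq W$. Here $H\subset\mathrm{GL}(W)$ acts irreducibly on the matrix space $W$, so it is reductive. The constant fields tangent to $C$ form a proper submodule of $W$, so they vanish.

**(f)** We use two facts. The valuation $\mathrm{wt}_\xi$ of a K-semistable Fano cone minimizes the normalized volume [LX]. The minimizer is unique up to scaling [XZ1]. Hence automorphisms fixing the vertex preserve $\mathrm{wt}_\xi$.

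A $T$-homogeneous derivation $\delta$ of negative $\xi$-weight is locally nilpotent. If some derivation does not preserve $\mathfrak m$, then $\delta x=1$ for some such $\delta$ and some homogeneous $x$. In that case $R=(\ker\delta)[x]$. Repeating, we get $C=C'\times\mathbb C^m$ equivariantly, where all vector fields on $C'$ vanish at the vertex.

If $C'$ had a nonzero homogeneous derivation $\delta$ of negative weight, then $\exp\delta$ would fix the vertex of $C$ and move $\mathrm{wt}_\xi$. So there is none. Derivations of $\xi$-weight zero are $T$-invariant, since $\xi$ generates $T$. The module of derivations is finitely generated, so both statements persist for a rational vector close to $\xi$. Grade $C'$ by a multiple of that vector.

Finally, $\operatorname{Aut}^T(C')\times(\mathbb C^*)^m$ is the centralizer of the torus $(\mathbb C^*)^m$ in $\operatorname{Aut}^T(C)$. It is therefore reductive. ∎

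### Proof of Theorem B

Mark $X$ as in Proposition 1.2(a), with the empty marking if $\Delta=0$. The orbifold locus $U$ is open and dense. By (2.1) and Lemma 2.1 it is Zariski open. Apply Theorem A. It remains to describe the germs of $Y$.

Such a germ is $W/\Sigma$. Here $W=(C\times\mathbb C^m,0)$ is an orbifold germ $(W,\Delta_W)$, with boundary $\{z_1\cdots z_a=0\}$. The finite group $\Sigma$ preserves $\Delta_W$ and the boundary, and it acts freely off the boundary.

Let $\kappa:(\mathbb C^n,0)\to W$ be a cover as in the definition of an orbifold. After extracting roots of the coordinates $u_j$, we may assume that $\kappa$ has one and the same ramification index along all branches of $\kappa^{-1}\lfloor\Delta_W\rfloor$.

For $g\in\Sigma$, the covers $\kappa$ and $g\kappa$ then have the same ramification index over each prime divisor. By Abhyankar's lemma and purity of the branch locus, each component of their normalized fibre product maps isomorphically to both factors. Hence $\kappa$ is Galois and every $g\in\Sigma$ lifts. So $(\mathbb C^n,0)\to W/\Sigma$ is Galois, and off the boundary it has the same ramification as $\kappa$.

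The fields $\partial/\partial z_l$ lift to fields tangent to $\{\prod u_j=0\}$. Therefore $\kappa^*z_1,\dots,\kappa^*z_a$ and the $u_j$ have independent differentials. So the preimage of the part of coefficient one has normal crossings. ∎

## 6. Proof of Theorem C

The implication (1)⇒(2) follows from Theorem A and Proposition 1.2(c). Suppose now that $X_0=\{f=0\}\subset\mathbb C^n$ is not quasi-homogeneous. All vector fields on $X_0$ vanish at the isolated singular point.

**A fixed tangent vector.** Let $K_0\subset T_0X_0$ be the common kernel of the linear parts of all vector fields on $X_0$. We show that $K_0\ne0$.

Let $K$ be the kernel of the Hessian of $f$. It is nonzero, since $X_0$ is not an ordinary double point. Let $\delta$ be a vector field with $\delta f\in(f)$. It preserves the ideal $(f,f_1,\dots,f_n)$, so its linear part preserves $K$.

The semisimple part $\delta_s$ of $\delta$ also preserves $(f)$. In suitable formal coordinates, and after multiplying $f$ by a unit, we have $\delta_s=\sum\lambda_ix_i\partial_i$ and $\delta_sf=\lambda f$. If $\lambda\ne0$, then $f\in(f_1,\dots,f_n)$. Saito's theorem [Sa] and finite determinacy would then make $X_0$ quasi-homogeneous. So $\sum\lambda_ix_if_i=0$.

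The $f_i$ form a regular sequence, so $\lambda_ix_i\in(f_1,\dots,f_n)$ for each $i$. Hence $x_i$ vanishes on $K$ whenever $\lambda_i\ne0$, and $\delta$ acts nilpotently on $K$. Engel's theorem now gives a nonzero $v\in K_0$.

**The example.** By finite determinacy, realize $X_0$ as an affine variety whose only singular point is $0$. Choose a regular function $\ell$ with $\ell(0)=0$ and $d\ell(v)=1$. Let $E_\lambda$ be the Legendre family of elliptic curves, and put $E=E_3$. Let $U$ be the pull-back of this family by
$$\lambda=3+s\,\ell(x)$$
to the open set $\{\lambda\ne0,1\}\subset X_0\times\mathbb C_s$. The germs of $U$ lie in $\mathcal C$, and its singular locus is $Z^\circ=E\times\mathbb C$. Let $X$ be a projective closure of $U$.

Suppose that $\mathcal Y$ exists as in (2), and let $Z$ be the closure of $Z^\circ$ in $\mathcal Y$. Then $Z$ lies in the singular locus, so $\mathcal Y$ is locally $X_0\times\mathbb C^2$ along $Z$. In particular, $Z$ is a compact smooth orbispace. The Zariski tangent spaces form an exact sequence of vector bundles
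$$0\to TZ\to T\mathcal Y|_Z\to\mathcal N\to0.\tag{6.1}$$

In a product chart, $\mathcal N=T_0X_0\otimes\mathcal O_Z$. As in §2.3, the transition functions are the differentials $d\varphi_z$ of holomorphic families of automorphisms of $(X_0,0)$. They preserve $K_0$. Their restrictions to $K_0$ are locally constant, because the logarithmic derivatives of $\varphi_z$ with respect to $z$ are vector fields on $X_0$. So $K_0$ defines a local system inside $\mathcal N$. The vector $v$ is a section of this local system on $Z^\circ$. It extends across the proper analytic subset $Z\setminus Z^\circ$.

The coarse space of $Z$ is bimeromorphic to $E\times\mathbb P^1$ and has rational singularities. The projection $\alpha:Z\to E$ is holomorphic, as is every meromorphic map from a manifold to a torus. It follows that $H^1(Z,\mathcal O)=\alpha^*H^1(E,\mathcal O)$.

Pull back (6.1) along $v$, and push it out along $d\alpha:TZ\to\alpha^*TE\cong\mathcal O$. This gives a class in $H^1(Z,\mathcal O)$. By the previous paragraph, its restriction to $E\times\{s\}$ does not depend on $s$.

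By construction, however, this restriction is the Kodaira–Spencer class of the family $u\mapsto E_{3+su}$ at $u=0$. It equals $s$ times the Kodaira–Spencer class of the Legendre family at $\lambda=3$, which is nonzero. This contradiction proves (2)⇒(1). ∎
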